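\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\cK}{\mathcal{K}}
\begin{document}

\title{A sharp inverse function theorem for non-smooth maps between Fr\'echet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper determines how much regularity is needed to solve $F(x)=y$ when $F$ acts between scales of Banach spaces, the linearized equation loses derivatives, and $F$ is merely continuous and G\^ateaux-differentiable.

For twice differentiable maps the subject goes back to Nash \cite{Nash} and Moser \cite{Moser}, and is surveyed in \cite{Hamilton}. H\"ormander \cite{Hor}, in H\"older spaces, and Baldi and Haus \cite{BH}, in Sobolev spaces, showed that the nonlinear equation need not lose more than the linear one. Ekeland \cite{E11} dispensed with the second derivative when the estimates on the inverse do not depend on the base point; see also Ivanov and Zlateva \cite{IZ}.

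Estimates which do depend on the base point were treated by Ekeland and S\'er\'e. In \cite{ES15} they assume that the Galerkin approximations of $DF(x)$ can be inverted with a loss of $\mu$ derivatives, with tame estimates of all orders below $S$. They solve the equation when $S>4\mu$ and the regularity of $y$ exceeds a threshold, which decreases from $3\mu$ to $\mu$ as $S$ grows. In \cite{ES21}, which is the best result known to us, they also allow a true right-inverse and a singular parameter. They come within any positive margin of the loss of the linearized equation, provided $S$ is large enough in terms of that margin. A continuous selection of solutions is added in \cite{ES24}, under a continuity assumption on $DF$.

We find the exact conditions in both settings.

\begin{itemize}
\item In the setting of \cite{ES15}, small data with $\delta$ derivatives always have solutions with $\alpha$ derivatives if and only if
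\[
S-\alpha>4\mu\quad\text{and}\quad\delta-\alpha>\frac{S-\alpha}{2}\left(1-\sqrt{1-\frac{4\mu}{S-\alpha}}\right).
\]
Outside this region there are counterexamples, and they are linear.

\item In the setting of \cite{ES21}, the margin can be removed. In Sobolev scales the solution is exactly as regular as that of the linearized equation, for an explicit finite $S$. This value of $S$, the minimal regularity of $y$, and the power of the singular parameter in the size of $y$ are all optimal.

\item When the estimates hold at all orders, smooth data which are small in one fixed norm have smooth solutions, with tame bounds.
\end{itemize}

The only result we need is the variational principle of \cite{E74}, in its weak form:

\begin{theorem}\label{evp}
Let $(Q,d)$ be a non-empty complete metric space, and let $\Phi:Q\to\mathbb R$ be continuous and bounded from below. For every $\varepsilon>0$ there is $\xi\in Q$ such that $\Phi(\xi')\geq\Phi(\xi)-\varepsilon d(\xi,\xi')$ for all $\xi'\in Q$.
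\end{theorem}

In \cite{ES15} and \cite{ES21} the frequencies grow superexponentially from one step to the next, and this costs derivatives. Here the $j$-th step treats only the frequencies up to $2^j$ in the equation, as in \cite{BH}, and the errors are carried forward by the telescoping rule of \cite{Hor}. The correction, however, may contain frequencies up to $2^{\kappa j}$, with $\kappa>1$, and it comes from Theorem \ref{evp} instead of a Newton step. Different cut-offs in the two scales already appear in \cite{ES21}.

Section \ref{setting} states the results and reduces existence to the construction of an approximating sequence. This sequence is built in section \ref{proof}. The counterexamples are in section \ref{counter}.

\section{The setting\label{setting}}

\subsection{The spaces}

Let $(X_s,\|\cdot\|_s)_{s\geq0}$ be a decreasing family of Banach spaces with nondecreasing norms. As in \cite{ES15}, we call it \emph{regular} if there are projectors $\Pi_N$ on $X_0$, for integers $N\geq1$, with ranges $E_N\subset E_{N+1}\subset\bigcap_sX_s$, such that
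\begin{equation}\label{smooth}
\|\Pi_Nu\|_{s+d}\leq CN^d\|u\|_s,\qquad\|(1-\Pi_N)u\|_s\leq CN^{-d}\|u\|_{s+d}
\end{equation}
for $s,d\geq0$, with $C$ bounded when $s+d$ is bounded. We do not need $\bigcup E_N$ to be dense. Each $E_N$ is closed in $X_0$, and all the norms are equivalent on it. Splitting $u$ by $\Pi_N$ and optimizing in $N$ gives
\begin{equation}\label{inter}
\|u\|_s\leq C\|u\|_0^{1-s/\sigma}\|u\|_\sigma^{s/\sigma},\qquad0\leq s\leq\sigma .
\end{equation}
We write $B_s(R)$ for the open ball of radius $R$ about $0$ in $X_s$. We fix a second regular scale $(Y_s,\|\cdot\|'_s)$, with projectors $\Pi'_N$ and ranges $E'_N$.

For $s>0$ and $1\leq r\leq\infty$, set
\[
\|x\|_{s,r}=\|x\|_0+\left\|\left(2^{js}\|(1-\Pi_{2^j})x\|_0\right)_{j\geq0}\right\|_{\ell^r},
\]
and define $\|y\|'_{s,r}$ likewise. By (\ref{smooth}) and the expansion $x=\Pi_1x+\sum_{j\geq1}(\Pi_{2^j}-\Pi_{2^{j-1}})x$, we have
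\begin{equation}\label{embed}
\|x\|_{s,\infty}\leq C\|x\|_s,\qquad\|x\|_t\leq C\|x\|_{s,\infty}\quad\text{for }t<s.
\end{equation}
In the Sobolev scale $X_s=H^{s_0+s}$, the norm $\|\cdot\|_{s,2}$ is equivalent to $\|\cdot\|_s$. In the H\"older--Zygmund scale, with wavelet projectors, the same is true of $\|\cdot\|_{s,\infty}$. The following way of summing series is used in \cite{BH}.

\begin{lemma}\label{sum}
Let $0<\alpha<\sigma$ and $(d_j)\in\ell^r$. If $\|u_j\|_s\leq d_j2^{j(s-\alpha)}$ for $s=0$ and $s=\sigma$, then $x=\sum_{j\geq0}u_j$ converges in $X_0$ and $\|x\|_{\alpha,r}\leq C\|d\|_{\ell^r}$.
\end{lemma}

\begin{proof}
The series converges absolutely. By (\ref{smooth}),
\[
2^{n\alpha}\|(1-\Pi_{2^n})u_j\|_0\leq Cd_j\min\{2^{(n-j)\alpha},2^{(j-n)(\sigma-\alpha)}\}.
\]
Sum over $j$ and use Young's inequality for convolutions.
\end{proof}

\subsection{The map}

Let $I$ be either $[0,S]$ with $0<S<\infty$, or $[0,S)$ with $0<S\leq\infty$. The constants $K$ and $b\geq1$ below may depend on $s$, but are bounded on compact subsets of $I$. When $I=[0,S]$ we take them independent of $s$.

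\begin{definition}
A map $F:B_0(R)\to Y_0$ with $F(0)=0$ is \emph{tame} on $I$ if, for all $s\in I$:
\begin{description}
\item[(a)] $F$ is continuous and G\^ateaux-differentiable from $B_0(R)\cap X_s$ to $Y_s$.
\item[(b)] $\|DF(x)h\|'_s\leq K(\|h\|_s+\|x\|_s\|h\|_0)$ for $x\in B_0(R)\cap X_s$ and $h\in X_s$.
\end{description}
A tame map is \emph{roughly tame} with loss $\mu>0$ if:
\begin{description}
\item[(c)] For $N\geq1$, $x\in B_0(R)\cap E_N$ and $k\in E'_N$, there is $h\in E_N$ with $\Pi'_NDF(x)h=k$ and
\[
\|h\|_s\leq bN^\mu(\|k\|'_s+\|x\|_s\|k\|'_0)\quad\text{for all }s\in I.
\]
\end{description}
Given $0\leq q\leq p$ and $\ell,a\geq0$, a tame map is \emph{tamely invertible} if:
\begin{description}
\item[(d)] For $N\geq1$, $x\in B_a(R)\cap E_N$ and $k\in E'_N$, there is $h$ with
\[
\|h\|_s\leq b(\|k\|'_{s+p}+\|x\|_{s+\ell}\|k\|'_q)\quad\text{for all }s\in I,
\]
such that either $DF(x)h=k$, or $h\in E_N$ and $\Pi'_NDF(x)h=k$.
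\end{description}
\end{definition}

With $I=[0,S)$, conditions (a), (b), (c) are the assumptions of \cite{ES15}. Condition (d) covers both kinds of right-inverse considered in \cite{ES21}. We do not ask $h$ to depend linearly on $k$, although it does in all our counterexamples.

\subsection{The main result}

For $t\geq4$, let
\[
\psi(t)=\frac t2\left(1-\sqrt{1-\frac4t}\right)
\]
be the smaller root $\kappa$ of $\kappa^2/(\kappa-1)=t$. It decreases strictly from $\psi(4)=2$ to $\psi(\infty):=1$.

\begin{theorem}\label{main}
Let $I=[0,S)$, $\mu>0$, $0\leq\alpha<S\leq\infty$ and $\delta\geq0$. Consider the condition
\begin{equation}\label{region}
S-\alpha>4\mu\quad\text{and}\quad\delta-\alpha>\mu\,\psi\left(\frac{S-\alpha}{\mu}\right).
\end{equation}
\begin{enumerate}
\item Suppose (\ref{region}) holds and $F$ is roughly tame with loss $\mu$. Then there are $\rho,C>0$ such that, whenever $\|y\|'_\delta\leq\rho$, the equation $F(x)=y$ has a solution $x\in B_0(R)$ with $\|x\|_\alpha\leq C\|y\|'_\delta$.
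\item Suppose (\ref{region}) fails. Then there are a linear roughly tame map $F$ with loss $\mu$, between two regular scales of Hilbert spaces, and some $y\in Y_\delta$ which is not in $F(X_\alpha)$. If $S-\alpha\leq4\mu$, one can take $y\in\bigcap_sY_s$.
\end{enumerate}
\end{theorem}

The main theorem of \cite{ES15} requires $\delta/\mu>\varphi(S/\mu)$, where $\varphi=\min\{\psi^2,\psi+1\}$. So the threshold drops from $\varphi$ to $\psi$, for instance from $3\mu$ to $2\mu$ when $S$ is close to $4\mu$. The restriction $S>4\mu$, on the other hand, cannot be relaxed, even for smooth data.

Part 2 also calls for a correction to the range of $\alpha$ printed in \cite{ES15}, namely
\[
\alpha<\min\{\delta-\mu\varphi(S/\mu),\ S-\mu\varphi^{-1}(\delta/\mu)\}.
\]
If one reads $\varphi^{-1}=4$ for $\delta\geq3\mu$, this allows $\mu=1$, $S=10$, $\delta=7$, $\alpha=5.6$, although $\psi(4.4)>1.4$. The bounds obtained in the proof there, for each fixed value of its parameter $\kappa$, do lie within (\ref{region}).

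\subsection{The case of a tame right-inverse}

Under (d), the relevant condition on $(\delta,S)$ is
\begin{equation}\label{star}
q+\ell<\delta<S\quad\text{and}\quad(S-\delta)(\delta-q-\ell)\geq p\,\ell .
\end{equation}

\begin{theorem}\label{right}
Let $F$ be tamely invertible on $I=[0,S]$. Assume (\ref{star}) and $\delta>p+a$. There are $\rho,C>0$, independent of $b$, such that whenever
\[
\|y\|'_{\delta,\infty}\leq\rho\,b^{-1-\ell/(S-\delta)},
\]
the equation $F(x)=y$ has a solution $x\in B_0(R)$ with
\[
\|x\|_{\delta-p,r}\leq Cb\,\|y\|'_{\delta,r}\quad\text{for all }r\in[1,\infty].
\]
\end{theorem}

In Sobolev or H\"older--Zygmund scales this reads $\|x\|_{\delta-p}\leq Cb\|y\|'_\delta$, which is the estimate for the linearized equation. In an arbitrary regular scale, (\ref{embed}) gives $x\in X_\alpha$ for all $\alpha<\delta-p$, with the same $S$. We make no claim about $X_{\delta-p}$ itself in such a scale.

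\begin{theorem}\label{optimal}
Let $p,\ell>0$ and $0\leq q\leq p$.
\begin{enumerate}
\item Let $\alpha,\delta\geq0$, and suppose that no pair $(\delta',S')$ with $\alpha+p\leq\delta'\leq\delta$ and $S'\in I$ satisfies (\ref{star}). Then there are a map $F$, tamely invertible on $I$ for all $a$ and $R$, and arbitrarily small $y\in Y_\delta$ which have no preimage in $X_\alpha$.
\item Let $I=[0,S]$, $p<\delta<S$, $\rho>0$ and $0\leq\beta<\ell/(S-\delta)$. For large $b$ there are tamely invertible maps $F_b$, with constant $3b$ in (d) and all other constants fixed, and data $y_b$ with $\|y_b\|'_\delta=\rho b^{-1-\beta}$, whose unique preimages satisfy
\[
\frac{\|x_b\|_{\delta-p}}{b\|y_b\|'_\delta}\to\infty\quad\text{as }b\to\infty .
\]
For $\beta=0$ one can also have $\|x_b\|_0\to\infty$.
\end{enumerate}
In these examples the scales are of Sobolev type, meaning that $\|\cdot\|_{s,2}$ is equivalent to $\|\cdot\|_s$.
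\end{theorem}

Thus, for scales of Sobolev type and $\alpha>a$, local solvability from $Y_\delta$ to $X_\alpha$ holds for all tamely invertible maps if and only if a pair $(\delta',S')$ as in part 1 exists. In particular it fails at $\delta=q+\ell$, even when $I=[0,\infty)$. The theorem of \cite{BH} does reach this borderline (with $q=0$), so its assumption on the second derivative cannot be dropped.

Let us compare with \cite[Theorem 3]{ES21}, which concerns scales $V_s,W_s$ and parameters $s_0,m,\ell,\ell',g$. For $s_1\geq s_0+\max\{m,\ell\}$, $\delta>s_1+\ell'$, $g'>g$ and $S$ large, it solves $F_\varepsilon(u)=v$ in $V_{s_1}$ for $v$ of size $\varepsilon^{g'}$ in $W_\delta$, with the bound $C\varepsilon^{-g'}\|v\|'_\delta$. Its hypotheses give ours, with
\[
X_s=V_{s+s_0+m},\quad Y_s=W_{s+s_0},\quad p=m+\ell',\quad q=\ell',\quad a=(\ell-m)_+,
\]
and $b$ proportional to $\varepsilon^{-g}$. Its index $S$ differs from ours by a shift, and only norms of index at most $S+\max\{p,\ell\}$ enter our proof. Theorem \ref{right} contains that result, replaces $\varepsilon^{-g'}$ by $\varepsilon^{-g}$ in the bound, and in Sobolev scales allows $\delta=s_1+\ell'$ as soon as $s_1>s_0+\ell$. (For $s_1=s_0+m$, see Remark \ref{corner}.) When $\ell>0$ and $m+\ell'>0$, Theorem \ref{optimal} excludes the remaining endpoint $s_1=s_0+\ell$, $\delta=s_1+\ell'$, and it excludes $g'=g$.

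We turn to the Fr\'echet spaces $\bigcap X_s$ and $\bigcap Y_s$.

\begin{theorem}\label{frechet}
Let $I=[0,\infty)$. Assume either that $F$ is tamely invertible, $\lambda=p$ and $\delta>\max\{q+\ell,p+a\}$, or that $F$ is roughly tame and $\delta>\lambda>\mu$. There is $\rho>0$ such that, whenever $\|y\|'_{\delta,\infty}\leq\rho$, the equation $F(x)=y$ has a solution with
\[
\|x\|_{s,r}\leq C_s\|y\|'_{s+\lambda,r}\quad\text{for all }s\geq\delta-\lambda,\ r\in[1,\infty].
\]
In particular, $x\in\bigcap X_s$ if $y\in\bigcap Y_s$.
\end{theorem}

\subsection{The approximating sequence}

Conditions (c) and (d) have a common consequence. In case (c) set $p=q=\ell=a=0$, and in case (d) set $\mu=0$. Write
\[
W_s=W_s(N,x,k):=bN^\mu\left(\|k\|'_{s+p}+\|x\|_{s+\ell}\|k\|'_q\right).
\]

\begin{lemma}\label{common}
Let $F$ be roughly tame or tamely invertible. For $x\in B_a(R)\cap E_N$ and $k\in E'_N$ there is $h\in E_N$ such that, for all $s\in I$,
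\begin{equation}\label{H}
\|h\|_s\leq CW_s,\qquad\|DF(x)h-k\|'_0\leq CN^{-s}(W_s+\|x\|_sW_0).
\end{equation}
Here $C$ does not depend on $b,N,x,k$.
\end{lemma}

\begin{proof}
If $h\in E_N$ solves the projected equation, then $DF(x)h-k=(1-\Pi'_N)DF(x)h$, and we apply (\ref{smooth}) and (b). If $DF(x)h=k$, we replace $h$ by $\Pi_Nh$. The defect is then $-DF(x)(1-\Pi_N)h$, whose norm in $Y_0$ is at most $C\|(1-\Pi_N)h\|_0\leq CN^{-s}W_s$.
\end{proof}

\begin{theorem}\label{iteration}
Let $F$ be roughly tame or tamely invertible on $[0,S]$. Let $\kappa>1$, $\alpha>a$ and $\delta<S$ satisfy
\begin{align}
\delta&=\alpha+p+\kappa\mu,\label{i}\\
\delta&\geq q+\kappa(\ell+\mu),\label{ii}\\
(\kappa-1)(S-\delta)&\geq p+\kappa\mu .\label{iii}
\end{align}
Then $S-\delta>\mu$, and there are constants $C_0,C_*\geq1$ and $\rho,C>0$, independent of $b$, with the following property. Set
\[
A=(C_*b)^{1/(S-\delta-\mu)},\qquad M=C_0bA^\mu,\qquad\Lambda_j=\lceil A2^{\kappa j}\rceil .
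\]
If $\|y\|'_{\delta,\infty}\leq\rho b^{-1}A^{-\mu-\ell}$, there are $u_j\in E_{\Lambda_j}$ and $c_j\geq0$ such that the points $x_j=u_0+\dots+u_{j-1}$ lie in $B_0(R/2)$, $F(x_j)\to y$ in $Y_0$, and
\begin{equation}\label{bounds}
\|u_j\|_s\leq Mc_j2^{j(s-\alpha)}\quad(s=0,S),\qquad\|c\|_{\ell^r}\leq C\|y\|'_{\delta,r}\quad(1\leq r\leq\infty).
\end{equation}
\end{theorem}

Before proving this, we deduce the existence statements. By Lemma \ref{sum}, $x_j$ converges in $X_0$ to some $x\in B_0(R)$. Since $F$ is continuous,
\begin{equation}\label{limit}
F(x)=y,\qquad\|x\|_{\alpha,r}\leq CM\|y\|'_{\delta,r}.
\end{equation}

\paragraph{Proof of Theorem \ref{main}, part 1.}
By (\ref{region}) there is $\kappa>1$ with $\kappa\mu<\delta-\alpha$ and $\kappa^2\mu/(\kappa-1)<S-\alpha$. Choose $\alpha'>\alpha$ and a finite $S'<S$ such that
\[
\delta':=\alpha'+\kappa\mu\leq\delta,\qquad\frac{\kappa^2\mu}{\kappa-1}\leq S'-\alpha'.
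\]
Then $(\kappa-1)(S'-\delta')\geq\kappa\mu$, so $(\alpha',\delta',S')$ satisfies (\ref{i})--(\ref{iii}). By (\ref{embed}) and (\ref{limit}),
\[
\|x\|_\alpha\leq C\|x\|_{\alpha',\infty}\leq C\|y\|'_{\delta',\infty}\leq C\|y\|'_\delta .
\]

\paragraph{Proof of Theorem \ref{right}.}
Here $\mu=0$ and $\alpha=\delta-p$. Take $\kappa=(\delta-q)/\ell$ if $\ell>0$, and any large $\kappa$ if $\ell=0$. Then (\ref{star}) gives $\kappa>1$, (\ref{ii}) and (\ref{iii}). Since $M=C_0b$ and $A^\ell=(C_*b)^{\ell/(S-\delta)}$, the result is (\ref{limit}).

\section{Proof of Theorem \ref{iteration}\label{proof}}

\subsection{The basic step}

The next lemma replaces the local surjection theorem of \cite{E11}. It only solves the equation approximately, but it keeps the solution in a prescribed convex set. The argument follows Ivanov and Zlateva \cite{IZ}, with Theorem \ref{evp} in place of compactness.

\begin{lemma}\label{step}
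Let $E$ and $Y$ be Banach spaces, and let $\cK\subset E$ be closed, bounded and convex, with $0\in\cK$. Let $f$ be a continuous and G\^ateaux-differentiable map from a neighbourhood of $\cK$ to $Y$. Let $k\in Y$ and $\eta>0$. Suppose that for each $v\in\cK$ there is $h\in\cK$ with $\|Df(v)h-k\|<\eta$. Then there is $u\in\cK$ with $\|f(u)-f(0)-k\|\leq\eta$.
\end{lemma}

\begin{proof}
The set
\[
Q=\{(t,v)\in[0,1]\times E:\ v\in t\cK,\ \|f(v)-f(0)-tk\|\leq\eta t\}
\]
is closed and contains $(0,0)$. Give it the distance $|t-t'|+\|v-v'\|$. Apply Theorem \ref{evp} to $\Phi(t,v)=-t$, with $\varepsilon(1+\sup_{h\in\cK}\|h\|)<1$, and let $(t,v)$ be the point obtained.

Suppose $t<1$, and take the vector $h$ associated with $v$. For small $\tau>0$ we have $v+\tau h\in(t+\tau)\cK$ by convexity, and
\[
\|f(v+\tau h)-f(0)-(t+\tau)k\|\leq\eta t+\tau\|Df(v)h-k\|+o(\tau)\leq\eta(t+\tau).
\]
So $(t+\tau,v+\tau h)\in Q$, which forces $\tau\leq\varepsilon\tau(1+\|h\|)$. This is impossible. Hence $t=1$, and we take $u=v$.
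\end{proof}

\subsection{Construction of one correction}

Until section \ref{higher}, $C$ denotes constants which do not depend on $b,A,M,j,r$ or $y$. For the moment $A\geq1$ is arbitrary. We shall fix a small number $\varepsilon\in(0,1]$, then $C_0$, then $A$, and finally $\rho$.

The inequality $S-\delta>\mu$ follows from (\ref{iii}) if $\mu>0$, and is assumed if $\mu=0$. Conditions (\ref{i})--(\ref{iii}) also give $\ell<S$ and
\begin{equation}\label{exponents}
\kappa\ell-\alpha\leq p-q,\qquad\ell-\alpha<p-q,\qquad S-\alpha\leq\kappa(S-\delta).
\end{equation}
The middle inequality uses $\kappa>1$ if $\ell>0$, and $\alpha>0$ if $\ell=0$.

Suppose we are given $k_i\in E'_{2^i}$ for $i\leq j$. Set
\[
c_i=2^{i\delta}\|k_i\|'_0,\qquad\cK_i=\{v\in E_{\Lambda_i}:\ \|v\|_s\leq Mc_i2^{i(s-\alpha)}\text{ for }s=0,S\}.
\]
Suppose also that $u_i\in\cK_i$ has been found for $i<j$, and that
\begin{equation}\label{small}
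MA^\ell c_i\leq\varepsilon\quad\text{for }i\leq j .
\end{equation}
We look for $u_j\in\cK_j$ such that $F(x_j+u_j)-F(x_j)$ is close to $k_j$.

Let $z\in x_j+\cK_j$, so that $z\in E_{\Lambda_j}$. By (\ref{inter}), the elements of $\cK_i$ have norm at most $C\varepsilon A^{-\ell}2^{i(s-\alpha)}$ in $X_s$, for $0\leq s\leq S$. We sum over $i\leq j$, using $a<\alpha<S$ and (\ref{exponents}):
\begin{gather*}
\|z\|_a\leq C\varepsilon,\qquad\|z\|_\ell\leq C\varepsilon2^{j(p-q)},\qquad\|z\|_S\leq C\varepsilon A^{-\ell}2^{j(S-\alpha)},\\
\|z\|_{S+\ell}\leq C\Lambda_j^\ell\|z\|_S\leq C\varepsilon2^{j(S+p-q)}.
\end{gather*}
Fix $\varepsilon$ so that $C\varepsilon<\min\{1,R/2\}$ in these four bounds. Then Lemma \ref{common} applies to $(\Lambda_j,z,k_j)$. Since $\|k_j\|'_t\leq Cc_j2^{j(t-\delta)}$ by (\ref{smooth}), we have, for $s=0$ and $s=S$,
\[
W_s(\Lambda_j,z,k_j)\leq Cb\Lambda_j^\mu c_j2^{j(s+p-\delta)}\leq CbA^\mu c_j2^{j(s-\alpha)}.
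\]
Fix $C_0$ so large that $W_s\leq Mc_j2^{j(s-\alpha)}$ for these two values of $s$, and that the vector $h$ in (\ref{H}) belongs to $\cK_j$. As $\|z\|_SW_0\leq Mc_j2^{j(S-\alpha)}$, we obtain
\[
\|DF(z)h-k_j\|'_0\leq C\Lambda_j^{-S}Mc_j2^{j(S-\alpha)}.
\]

If $k_j=0$, take $u_j=0$. Otherwise apply Lemma \ref{step} to $f(v)=F(x_j+v)$, from $(E_{\Lambda_j},\|\cdot\|_0)$ to $Y_0$, with $\eta$ equal to twice the last bound. This gives $u_j\in\cK_j$, and an estimate in $Y_0$ for the error
\[
e_j:=F(x_j+u_j)-F(x_j)-k_j .
\]
In $Y_S$, the mean value inequality and (b) give
\[
\|e_j\|'_S\leq\|k_j\|'_S+K\Big(\|u_j\|_S+\sup_{z\in x_j+\cK_j}\|z\|_S\,\|u_j\|_0\Big)\leq CMc_j2^{j(S-\alpha)}.
\]
By (\ref{exponents}), $2^{j(S-\alpha)}\leq(\Lambda_j/A)^{S-\delta}$. Therefore
\begin{equation}\label{error}
\|e_j\|'_S+\Lambda_j^S\|e_j\|'_0\leq C\theta c_j\Lambda_j^{S-\delta},\qquad\theta:=C_0bA^{\mu+\delta-S}.
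\end{equation}

\subsection{Induction}

Set $\Delta_0=\Pi'_1$ and $\Delta_j=\Pi'_{2^j}-\Pi'_{2^{j-1}}$ for $j\geq1$. The numbers $\hat y_j=2^{j\delta}\|\Delta_jy\|'_0$ satisfy $\|\hat y\|_{\ell^r}\leq C\|y\|'_{\delta,r}$. Start from $x_0=0$ and $k_0=\Delta_0y$. Once $e_0,\dots,e_{j-1}$ are known, define
\begin{equation}\label{kj}
k_j=\Delta_jy-\Delta_j\sum_{i\leq j-2}e_i-\Pi'_{2^j}e_{j-1}\in E'_{2^j}.
\end{equation}
This choice makes $k_0+\dots+k_j=\Pi'_{2^j}(y-\sum_{i<j}e_i)$. We must check (\ref{small}), so that $u_j$ can be constructed.

Put
\[
\omega_{ij}=\min\left\{(2^j/\Lambda_i)^\delta,\ (\Lambda_i/2^j)^{S-\delta}\right\}.
\]
By (\ref{smooth}), $\|\Delta_je\|'_0$ and $\|(1-\Pi'_{2^j})e\|'_0$ are at most $C\min\{\|e\|'_0,2^{-jS}\|e\|'_S\}$. So (\ref{error}) yields
\begin{equation}\label{spread}
2^{j\delta}\left(\|\Delta_je_i\|'_0+\|(1-\Pi'_{2^j})e_i\|'_0\right)\leq C\theta\omega_{ij}c_i .
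\end{equation}
Since $\Lambda_{j-1}\geq2^{j-1}$, we also have
\[
2^{j\delta}\|\Pi'_{2^j}e_{j-1}\|'_0\leq C\theta c_{j-1}(2^j/\Lambda_{j-1})^\delta\leq C\theta\omega_{j-1,j}c_{j-1}.
\]
Hence
\begin{equation}\label{recursion}
c_j\leq\hat y_j+C\theta\sum_{i<j}\omega_{ij}c_i .
\end{equation}

Now $\omega_{ij}\leq C2^{-\nu|j-\kappa i-\log_2A|}$, with $\nu=\min\{\delta,S-\delta\}>0$. The row sums and the column sums of $\omega$ are therefore bounded independently of $A$. By Schur's test, so is its norm on every $\ell^r$. With $A$ as in the statement, $\theta=C_0/C_*$. We fix $C_*$ so large that the operator $C\theta\omega$ in (\ref{recursion}) has norm at most $1/2$. Then
\[
\|(c_i)_{i\leq j}\|_{\ell^r}\leq2\|\hat y\|_{\ell^r}\leq C\|y\|'_{\delta,r}.
\]
Taking $r=\infty$, we get $MA^\ell c_i\leq CC_0\rho$ for $i\leq j$. So (\ref{small}) holds if $\rho$ is small enough, independently of $j$ and $b$. The construction goes on indefinitely, and (\ref{bounds}) holds.

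Finally,
\[
F(x_{j+1})-y=\sum_{i\leq j}(k_i+e_i)-y=e_j-(1-\Pi'_{2^j})\Big(y-\sum_{i<j}e_i\Big).
\]
By (\ref{error}) and (\ref{spread}), its norm in $Y_0$ is at most $C2^{-j\delta}\|y\|'_{\delta,\infty}$. Theorem \ref{iteration} is proved.

\begin{remark}\label{corner}\rm
In the setting of \cite{ES21} with $m>\ell$, the endpoint $s_1=s_0+m$, $\delta=s_1+\ell'$ becomes $\alpha=a=0$, $\delta=p>q+\ell$ in our notation. The proof covers it in Sobolev scales, for $\|y\|'_\delta$ small. Indeed (\ref{exponents}) still holds, and apart from this $\alpha>a$ served only to bound $\|z\|_a$ and to sum the series. In that setting the scale and (d) extend down to $s=-m$, where they give $\|h\|_{-m}\leq Cb\|k_j\|'_q\leq Cbc_j2^{-jm}$. We may thus add the constraint $\|v\|_{-m}\leq Mc_j2^{-jm}$ to $\cK_j$. Lemma \ref{sum}, applied with $r=2$ to the scale shifted by $m$, then gives $\|z\|_0\leq CM\|(c_i)_{i\leq j}\|_{\ell^2}$, and the convergence of $\sum u_j$ in $X_0$.
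\end{remark}

\subsection{Proof of Theorem \ref{frechet}\label{higher}}

Let $\alpha=\delta-\lambda$. We can choose $\kappa>1$ with $\lambda=p+\kappa\mu$, then a finite $S$, then $\gamma\in(0,\alpha]$, so that
\[
\delta\geq q+\kappa(\ell+\mu)+\gamma,\qquad(\kappa-1)(S-\delta)\geq\lambda+\gamma .
\]
We repeat the construction with these parameters, but with smaller sets $\cK_j$. Constants may now depend on $F$ and on the indices of the norms, but not on $j$, $r$ or $y$.

Let $\sigma>S$ be an integer. We have $\Lambda_j^{\mu+\ell}\|k_j\|'_q\leq C2^{-\gamma j}$. So there is $B_\sigma\geq1$ such that, for $z\in x_j+\cK_j$, both $W_\sigma(\Lambda_j,z,k_j)$ and the norm $\|h\|_\sigma$ in (\ref{H}) are at most
\[
B_\sigma\left(2^{j(\sigma+\lambda)}\|k_j\|'_0+2^{-\gamma j}\|z\|_\sigma\right).
\]
Choose $j_\sigma\geq\sigma$ with $B_\sigma2^{-\gamma j_\sigma}\leq1/2$, and set
\[
w_{j,\sigma}=2B_\sigma\left(2^{j(\sigma+\lambda)}\|k_j\|'_0+2^{-\gamma j}\|x_j\|_\sigma\right).
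\]
At step $j$, add to $\cK_j$ the constraints $\|v\|_\sigma\leq w_{j,\sigma}$ for the finitely many $\sigma$ with $j_\sigma\leq j$.

If $v$ is in the new set and $z=x_j+v$, then $W_\sigma$ and $\|h\|_\sigma$ are at most $w_{j,\sigma}$. So $h$ is in the new set too. Moreover $W_0$ and $\|v\|_0$ are at most $2^{-\gamma j}$, and $2^{-\gamma j}\|z\|_\sigma\leq2w_{j,\sigma}$. The defect in (\ref{H}) is thus smaller than $C_\sigma\Lambda_j^{-\sigma}w_{j,\sigma}$. We apply Lemma \ref{step} with $\eta$ equal to the least of these bounds and of its former value. All the previous estimates remain true. Arguing as for (\ref{error}), we get in addition
\begin{equation}\label{high}
\|u_j\|_\sigma+\|e_j\|'_\sigma+\Lambda_j^\sigma\|e_j\|'_0\leq C_\sigma w_{j,\sigma}
\end{equation}
for $j\geq j_\sigma$. For $j<j_\sigma$, the left-hand side is at most $C_\sigma\|k_j\|'_0$, by (b) and the equivalence of norms on $E_{\Lambda_j}$ and $E'_{2^j}$. So (\ref{high}) holds for all $j$.

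Now let $s\geq\alpha$ and $\delta'=s+\lambda$. Take an integer $\sigma>\delta'+S-\delta$, and put $d_j=2^{-j(\sigma-s)}w_{j,\sigma}$. Since $\sigma-s\leq\kappa(\sigma-\delta')-\gamma$, we have $w_{i,\sigma}\leq2^{-\gamma i}d_i\Lambda_i^{\sigma-\delta'}$. Define $\hat y'_j$ and $\omega'_{ij}$ as before, with $(\delta',\sigma)$ in place of $(\delta,S)$. The derivation of (\ref{recursion}), starting from (\ref{high}), gives
\[
2^{j\delta'}\|k_j\|'_0\leq\hat y'_j+C\sum_{i<j}\omega'_{ij}2^{-\gamma i}d_i .
\]
We insert this and $\|x_j\|_\sigma\leq C\sum_{i<j}w_{i,\sigma}$ into the definition of $w_{j,\sigma}$:
\[
d_j\leq C\hat y'_j+C\sum_{i<j}\left(\omega'_{ij}+2^{-(j-i)(\sigma-s)}\right)2^{-\gamma i}d_i .
\]
The bracket is summable over $j>i$, uniformly in $i$. By Minkowski's inequality, $D_j=\|(d_i)_{i\leq j}\|_{\ell^r}$ satisfies
\[
D_j\leq C\|y\|'_{\delta',r}+C\sum_{i<j}2^{-\gamma i}D_i .
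\]
The discrete Gronwall lemma gives $\|d\|_{\ell^r}\leq C\|y\|'_{\delta',r}$. Since $\|u_j\|_0\leq M2^{j\lambda}\|k_j\|'_0\leq Md_j2^{-js}$ and $\|u_j\|_\sigma\leq Cd_j2^{j(\sigma-s)}$, Lemma \ref{sum} concludes the proof.

\section{Counterexamples\label{counter}}

\subsection{Reduction to finite dimension}

All our spaces are sequence spaces. Each coordinate $x_i$ is given a frequency $N_i\geq1$, the norms are $\|x\|_s^2=\sum N_i^{2s}x_i^2$, and $\Pi_N$ keeps the coordinates with $N_i\leq N$. Such a scale is regular, with $C=1$ in (\ref{smooth}), and is of Sobolev type. A \emph{block} is a smooth map between two finite-dimensional spaces of this kind, vanishing at $0$.

Choose a nondecreasing sequence $S_n\in I$ with $\bigcup[0,S_n]=I$. Suppose we have blocks $F_n$ and data $y_n$ with the following properties:
\begin{itemize}
\item For each $n$, the derivative of $F_n$ and the linear right-inverses used in (c), respectively (d), are bounded on the whole space.
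\item For $s\leq S_n$ and all $x$, we have $\|DF_n(x)h\|'_s\leq(2+2^s)\|h\|_s$, and (c), respectively (d), holds with $b=2$.
\item $\|y_n\|'_\delta\leq2^{-n}$, and $F_n(x)=y_n$ implies $\|x\|_\alpha\geq n$.
\end{itemize}
Let $F$ be the direct sum of the $F_n$. On a compact subset of $I$, the second property applies to all blocks but finitely many, and the first property takes care of the others. So $F$ is Lipschitz from $X_s$ to $Y_s$ for $s\in I$, and it is G\^ateaux-differentiable by dominated convergence. It satisfies (b) and, by Minkowski's inequality, (c) or (d). For every $n_0$, the vector $y=\sum_{n\geq n_0}y_n$ has no preimage in $X_\alpha$.

It is therefore enough to construct one block. In sections \ref{linear} and \ref{nonlinear} we write $S$ for $S_n$.

\subsection{Proof of Theorem \ref{main}, part 2\label{linear}}

We may assume $D:=S-\alpha>0$. Since (\ref{region}) fails and $\psi$ is strictly decreasing, there is no $\kappa>1$ with $\kappa\mu\leq\delta-\alpha$ and $\kappa^2\mu\leq D(\kappa-1)$. If the first inequality in (\ref{region}) fails, this is true for every $\delta$. In that case we use $\delta=n$ for the $n$-th block, and obtain $y\in\bigcap Y_s$.

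By compactness, there are $\mu'\in(0,\mu)$ and $\kappa_0>1$ such that, with $D'=D/\mu'$,
\begin{equation}\label{noroot}
\mu'\kappa_0>\delta-\alpha,\qquad\kappa^2>D'(\kappa-1)\quad\text{for }1\leq\kappa\leq\kappa_0 .
\end{equation}

\paragraph{The profile.}
Let $t_0$ be a large integer, and set
\[
t_1=\kappa_0t_0,\qquad t_{i+2}=\max\{D'(t_{i+1}-t_i),\ t_{i+1}\}.
\]
The ratios $\kappa_i=t_{i+1}/t_i$ obey $\kappa_{i+1}=\max\{D'(1-1/\kappa_i),1\}$. By (\ref{noroot}), $\kappa-D'(1-1/\kappa)$ has a positive minimum on $[1,\kappa_0]$, so the ratios reach $1$ after finitely many steps. Thus
\[
t_0<t_1<\dots<t_L=t_{L+1}=\dots=:T,
\]
where $L$ and $T/t_0$ do not depend on $t_0$.

Let $g:[t_0,T]\to[t_1,T]$ be affine on each $[t_i,t_{i+1}]$, with $g(t_i)=t_{i+1}$. Its slopes lie in $[0,D']$, so $g$ and $G(t):=D't-g(t)$ are nondecreasing. The inequality $g(g(t))\geq D'(g(t)-t)$ holds at the points $t_i$, and both sides are affine in between. It therefore holds everywhere, and it can be written $G(g(t))-G(t)\leq g(t)$. We claim that
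\begin{equation}\label{profile}
G(j)-G(t)\leq j\quad\text{whenever }t_0\leq t\leq j\leq g(t).
\end{equation}
If $j\geq t_1$, choose $t^*\leq t$ with $g(t^*)=j$. Then $G(j)-G(t)\leq G(g(t^*))-G(t^*)\leq j$. If $j\leq t_1$, note that $G(j)-G(t_0)-j$ is affine in $j\in[t_0,t_1]$ and nonpositive at both ends. This proves (\ref{profile}).

\paragraph{The operator.}
Let $J$ be the set of integers in $[t_0,T]$, and $T^*=\max J$. The target space has coordinates $y_t$, $t\in J$. The source space has coordinates $w_t$, $t\in J$, and $v_t$, $t\in J\setminus\{T^*\}$. A coordinate with index $t$ has frequency $2^t$. Set $\xi_t=2^{\alpha t+\mu'g(t)}$ and
\[
F(v,w)_t=v_t-\frac{\xi_{t-1}}{\xi_t}v_{t-1}+2^{-\mu'g(t)}w_t,\qquad t\in J,
\]
where terms containing a missing coordinate are omitted. Since $\xi$ is nondecreasing, $F$ has norm at most $2+2^s$ from $X_s$ to $Y_s$.

We check (c). Let $2^j\leq N<2^{j+1}$. There is nothing to do if $j<t_0$. Otherwise we define the right-inverse on the $t$-th basis vector, for $t\in J$ and $t\leq j$, as follows.
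\begin{itemize}
\item If $\mu'g(t)\leq\mu j$, take $w_t=2^{\mu'g(t)}$, and all other coordinates zero.
\item If $\mu'g(t)>\mu j$, then $j<g(t)$. Also $j<T^*$, because $\mu'T\leq\mu T^*$ for large $t_0$. Take $v_{t'}=\xi_t/\xi_{t'}$ for $t\leq t'\leq j$, and all other coordinates zero.
\end{itemize}
In both cases the equations of index at most $j$ are satisfied. The $w$-part of this right-inverse is diagonal, with norm at most $N^\mu$. In the norms of index $s\leq S$, the entries of the $v$-part are
\[
2^{s(t'-t)}\frac{\xi_t}{\xi_{t'}}\leq2^{\mu'(G(t')-G(t))}\leq2^{\mu'j},
\]
by (\ref{profile}). There are at most $j^2$ of them, so the $v$-part has norm at most $j2^{\mu'j}$, which is at most $N^\mu$ when $t_0$ is large. Thus (c) holds with $b=2$.

\paragraph{The obstruction.}
The terms in $v$ telescope, leaving
\[
\sum_{t\in J}\xi_tF(v,w)_t=\sum_{t\in J}2^{\alpha t}w_t .
\]
Let $y$ be a multiple of the basis vector of index $t_0$. By the Cauchy--Schwarz inequality, $F(x)=y$ implies
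\[
\|x\|_\alpha\geq T^{-1/2}\,2^{(\alpha+\mu'\kappa_0-\delta)t_0}\|y\|'_\delta .
\]
By (\ref{noroot}), the factor tends to infinity with $t_0$. This provides the required block.

\subsection{Proof of Theorem \ref{optimal}, part 1\label{nonlinear}}

Put $\kappa(d)=\max\{1,(d-q)/\ell\}$. The hypothesis says that $(\kappa(d)-1)(S-d)<p$ for $\alpha+p\leq d\leq\delta$. By compactness, there is $\eta>0$ such that
\[
(\kappa(d)+\eta-1)(S-d)<p\quad\text{for }\alpha+p\leq d\leq\delta+\eta,
\]
where the interval may be empty. Start from $d_0=\delta+\eta$. As long as $d_i\geq\alpha+p$, set
\[
\kappa_i=\kappa(d_i)+\eta,\qquad d_{i+1}=S-\frac{S+p-d_i}{\kappa_i}.
\]
The decrement $d_i-d_{i+1}=\left(p-(\kappa_i-1)(S-d_i)\right)/\kappa_i$ is bounded below by a positive constant. So we stop at some $L\geq0$, with $d_L<\alpha+p$.

\paragraph{The map.}
Both spaces are $\mathbb R^{L+1}$, with frequencies $N_0$ (large) and $N_{i+1}=N_i^{\kappa_i}$. Set
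\[
\Gamma=(\log N_0)^2,\quad z_i=2^{-i}N_i^{p-d_i},\quad\varepsilon_i=\frac12\left(\frac{N_{i-1}}{N_i}\right)^S,\quad\tau_i=\frac{\varepsilon_iz_{i-1}}{\Gamma}.
\]
The recursion for $d_i$ means that $z_i=N_i^p\varepsilon_iz_{i-1}$. Define
\[
F(x)_0=N_0^{-p}x_0,\qquad F(x)_i=\phi_i(x_i)-\varepsilon_ix_{i-1}\quad(1\leq i\leq L),
\]
where $\phi_i(v)=N_i^{-p}v+\tau_i\arsinh(v/\tau_i)$. We have
\begin{equation}\label{phi}
0<\phi_i'\leq2,\qquad\frac1{\phi_i'(v)}\leq\min\left\{N_i^p,\ 1+\frac{|v|}{\tau_i}\right\}.
\end{equation}
In particular $\|DF(x)h\|'_s\leq\frac52\|h\|_s$ for $s\leq S$.

We check (d). The solution of $DF(x)h=k$ is given by $h_0=N_0^pk_0$ and $h_i=(k_i+\varepsilon_ih_{i-1})/\phi_i'(x_i)$. The bound $1/\phi_i'\leq N_i^p$ gives
\[
\frac{|h_i|}{z_i}\leq2^iN_i^{d_i}|k_i|+\frac{|h_{i-1}|}{z_{i-1}}.
\]
For $j<i$ we have $N_j^{d_j-q}\leq N_j^{\ell\kappa_j-\ell\eta}\leq N_i^\ell N_0^{-\ell\eta}$. Hence, for large $N_0$,
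\[
\Gamma\frac{|h_{i-1}|}{z_{i-1}}\leq\Gamma\sum_{j<i}2^jN_j^{d_j-q}\|k\|'_q\leq2^L\Gamma N_0^{-\ell\eta}N_i^\ell\|k\|'_q\leq N_i^\ell\|k\|'_q .
\]
Now we use the other bound in (\ref{phi}) on the term $\varepsilon_ih_{i-1}$, together with $\varepsilon_i/\tau_i=\Gamma/z_{i-1}$. For all $s\leq S$, negative values included,
\[
N_i^s|h_i|\leq N_i^{s+p}|k_i|+\tfrac12N_{i-1}^s|h_{i-1}|+N_i^{s+\ell}|x_i|\,\|k\|'_q .
\]
Taking $\ell^2$ norms in $i$, we obtain (d) with $b=2$.

\paragraph{The obstruction.}
Let $y=(N_0^{-d_0},0,\dots,0)$, so that $\|y\|'_\delta=N_0^{-\eta}$. The unique solution of $F(x)=y$ has $x_0=z_0$ and $\phi_i(x_i)=\varepsilon_ix_{i-1}$. We claim that $x_i\geq2^{-i}z_i$. Since $z_i/\tau_i=N_i^p\Gamma$, we have, for large $N_0$,
\[
\phi_i(2^{-i}z_i)\leq\left(2^{-i}+\frac{\arsinh(N_i^p\Gamma)}{\Gamma}\right)\varepsilon_iz_{i-1}\leq2^{1-i}\varepsilon_iz_{i-1}.
\]
As $\phi_i$ is increasing, the claim follows by induction. Therefore
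\[
\|x\|_\alpha\geq4^{-L}N_L^{\alpha+p-d_L}.
\]
When $N_0\to\infty$, this tends to infinity while $\|y\|'_\delta\to0$. This provides the required block.

\subsection{Proof of Theorem \ref{optimal}, part 2}

Choose $\nu$ with $\beta/\ell<\nu<1/(S-\delta)$. Both spaces are $\mathbb R^2$, with frequencies $1$ and $\Lambda=b^\nu$. Set $\tau=\Lambda^{-S-\ell}$ and
\[
F_b(x)=\left(b^{-1}x_0,\ \phi(x_1)-\Lambda^{-S}x_0\right),\qquad\phi(v)=b^{-1}\Lambda^{-p}v+\tau\arsinh(v/\tau).
\]
Then (b) holds with $K=3$. As in (\ref{phi}), the solution of $DF_b(x)h=k$ satisfies
\[
h_0=bk_0,\qquad|h_1|\leq b\Lambda^p|k_1|+b\left(\Lambda^{-S}+\Lambda^\ell|x_1|\right)|k_0|,
\]
which gives (d) with constant $3b$.

Take $y_b=(\rho b^{-1-\beta},0)$. Its preimage has $x_0=\rho b^{-\beta}$ and $\phi(x_1)=\zeta$, where $\zeta=\Lambda^{-S}x_0$. The ratio $\zeta/\tau=\rho b^{\nu\ell-\beta}$ grows like a power of $b$, whereas $\arsinh(b\Lambda^p\zeta/\tau)=O(\log b)$. So $\phi(\frac12b\Lambda^p\zeta)\leq\zeta$ for large $b$, and $x_1\geq\frac12b\Lambda^{p-S}x_0$. Since $x_0=b\|y_b\|'_\delta$, we find
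\[
\frac{\|x_b\|_{\delta-p}}{b\|y_b\|'_\delta}\geq\frac12\,b^{1-\nu(S-\delta)}\to\infty .
\]
If $\beta=0$, we may take $\nu<1/S$, and then $\|x_b\|_0\geq\frac12\rho b^{1-\nu S}\to\infty$.

\end{document}
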